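\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\tl}{\operatorname{tail}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{On free continued fractions and the free generalized inverse Gaussian distribution}
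\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a continued fraction with free, identically distributed, non-constant self-adjoint coefficients always converges in measure. No condition on signs, moments or supports is needed. The resolvents of the convergents converge in $L^2$ at the rate $n^{-1/2}$, and this order is optimal. The same holds whenever the distributions of the coefficients are tight and stay away from point masses, and it can fail without tightness. It follows that $X\stackrel{d}{=}(Y+X)^{-1}$, with $X,Y$ free, has a unique solution if and only if $Y$ is not constant. We also obtain the free analogue of the full Letac--Seshadri characterization of the generalized inverse Gaussian distribution, together with a norm convergent continued fraction expansion. This extends a theorem of Hasebe and Szpojankowski and answers a question of theirs.
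\end{abstract}

%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many characterizations of classical distributions survive when independence is replaced by Voiculescu's free independence, although their proofs usually do not. This paper is about the characterization of the generalized inverse Gaussian (GIG) distribution due to Letac and Seshadri \cite{LS83}. If $X>0$, $Y_1$, $Y_2$ are independent and $Y_1,Y_2$ are gamma distributed with the same shape parameter, then
\begin{equation}\label{eq:two}
X\stackrel{d}{=}\bigl(Y_1+(Y_2+X)^{-1}\bigr)^{-1}
\end{equation}
holds exactly when $X$ has a GIG distribution with matching parameters. The reason for uniqueness is that iterating \eqref{eq:two} leads to a convergent random continued fraction. Bernadac \cite{Ber95} extended this result to symmetric cones.

The free GIG (fGIG) distribution was found by F\'eral \cite{Fer06} as a limit of spectral distributions of random matrices, and Szpojankowski \cite{Szp17} showed that it has the free Matsumoto--Yor property. Hasebe and Szpojankowski \cite[Theorem 4.1]{HS19} proved that if $Y$ is free Poisson and $X$ is positive, bounded and free from $Y$, then
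\begin{equation}\label{eq:one}
X\stackrel{d}{=}(Y+X)^{-1}
\end{equation}
forces $X$ to have an fGIG distribution whose first two parameters are equal. Their proof determines the Taylor coefficients of the Cauchy transform of $X$ one at a time, using the explicit $R$-transform of $Y$. They observed that fGIG distributions with unequal parameters satisfy \eqref{eq:two}, but did not prove the converse, and they asked whether the corresponding infinite continued fractions can be defined \cite[Section 2.4]{HS19}. Since then the affine equation $X\stackrel{d}{=}A^{1/2}XA^{1/2}+B$ has been studied by Belinschi, Ko{\l}odziejek and Szpojankowski \cite{BKS25}, and its finite free version by Le Bihan and Ko{\l}odziejek \cite{LBK26}. To our knowledge, the theorem of \cite{HS19} has remained the strongest uniqueness result for \eqref{eq:one} and \eqref{eq:two} in free probability.

We show that neither the free Poisson distribution nor positivity is needed. Let $Y_1,Y_2,\ldots$ be free self-adjoint random variables, possibly unbounded, whose distributions are tight and do not accumulate at a point mass. We prove that the convergents
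\[
X_n=\bigl(Y_1+(Y_2+\cdots+Y_n^{-1})^{-1}\bigr)^{-1}
\]
are well defined for large $n$ and converge in measure to a random variable $X$, with
\[
\bigl\|(\ii-X_n)^{-1}-(\ii-X)^{-1}\bigr\|_2\leq \frac{C}{\sqrt n}.
\]
The bound is unchanged if any self-adjoint variable free from $Y_1,\ldots,Y_n$ is added to $Y_n$. Its order is attained by semicircular coefficients. Consequently \eqref{eq:one} and \eqref{eq:two} have exactly one solution among all distributions on $\R$, for arbitrary non-constant coefficients. This is a free counterpart of the uniqueness of the stationary measure in Furstenberg's theory of random matrix products \cite{Fur63}. For free Poisson coefficients we get the complete free Letac--Seshadri theorem, and in this case the continued fraction converges exponentially fast in operator norm.

At one point the analogy with classical probability fails. By the Seidel--Stern theorem (see \cite{Wal48}), a continued fraction with positive numerical coefficients converges if and only if the sum of the coefficients diverges. We construct positive free coefficients whose sums tend to infinity in the operator order, while the continued fraction diverges even in distribution.

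Our proof rests on an exact identity which resembles Ohm's law for resistors in series. The reciprocal of a quantity measuring the distance between two resolvents increases by an explicit amount each time a free coefficient is added. We derive it from the expansion of a resolvent into alternating centered words, which goes back to Haagerup \cite{Haa97}, see also \cite{Leh01}. A closely related computation is that of the two-particle Green function of the Anderson model with free potential by Neu and Speicher \cite{NS95}. The main work is to bound the increments from below, uniformly in the last entry of the fraction, and to compare last entries with different distributions.

In Section 2 we define the convergents and prove the series law. Section 3 contains the convergence theorem and the examples showing that it is sharp. In Section 4 we solve the fixed point equations and characterize the fGIG distribution.

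%%%%%%%%%%%%%%%%%%%
\section{Free continued fractions}

\subsection{Basics of free probability}

We collect the standard facts that will be used. For unbounded operators we refer to \cite{Nel74,FK86,BV93}.

\begin{enumerate}[$1^o$]
\item Throughout, $\A$ is a von Neumann algebra with a faithful normal tracial state $\varphi$, enlarged by free products when necessary. We put $\langle A,B\rangle=\varphi(B^*A)$ and $\|A\|_2^2=\langle A,A\rangle$. The closed densely defined operators affiliated with $\A$ form a $*$-algebra $\tA$. A \emph{random variable} is a self-adjoint element of $\tA$.

An element of $\tA$ is invertible in $\tA$ if and only if it is injective. The algebraic operations, including inversion on the set of invertible elements, are continuous for convergence in measure. This convergence implies convergence in distribution and preserves norm bounds and operator inequalities. On norm bounded sets it coincides with convergence in $\|\cdot\|_2$.

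\item For a random variable $A$ let $T(A,t)=\varphi(1_{(t,\infty)}(A))$. Weyl's inequality reads
\begin{equation}\label{eq:weyl}
T(A+B,s+t)\leq T(A,s)+T(B,t),\qquad s,t\in\R.
\end{equation}

\item For a probability measure $\mu$ on $\R$ and $w\in\C^+$ let $G_\mu(w)=\int(w-x)^{-1}\dd\mu(x)$ and $F_\mu=1/G_\mu$. With $F=F_\mu(w)$ and $\xi=w-F$ we have
\begin{equation}\label{eq:ward}
\int\frac{\dd\mu(x)}{|w-x|^2}=\frac{\im F}{|F|^2\im w},\qquad
\int\frac{|x-\xi|^2}{|x-w|^2}\,\dd\mu(x)=\frac{\im F}{\im w}-1=\frac{-\im\xi}{\im w}.
\end{equation}
The second formula follows from the first, because its integrand is $|F/(w-x)-1|^2$. In particular $\im F\geq\im w$.

\item Subordination \cite{Voi93,Bia98,BB07}: for probability measures $\mu,\nu$ on $\R$ and $z\in\C^+$ there are $\omega,\eta\in\C^+$ such that
\begin{equation}\label{eq:sub}
F_{\mu\boxplus\nu}(z)=F_\mu(\omega)=F_\nu(\eta)=\omega+\eta-z.
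\end{equation}

\item If $A_1,\ldots,A_r$ are free, self-adjoint and centered, with $\|A_j\|\leq M$, then by \cite{Voi86}
\begin{equation}\label{eq:voi}
\|A_1+\cdots+A_r\|\leq M(1+2\sqrt r).
\end{equation}
\end{enumerate}

\subsection{Convergents}

Let $Y_1,Y_2,\ldots$ be free random variables. We want to study
\begin{equation}\label{eq:nested}
\Phi_n(W)=\bigl(Y_1+(Y_2+\cdots+(Y_n+W)^{-1}\cdots)^{-1}\bigr)^{-1}.
\end{equation}
Some of the inner inverses may fail to exist, for instance when $W=0$ and $Y_n$ has a kernel. As for numerical continued fractions, we therefore put
\[
\begin{pmatrix}P\\Q\end{pmatrix}=
\begin{pmatrix}0&1\\1&Y_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&Y_n\end{pmatrix}\begin{pmatrix}W\\1\end{pmatrix}
\]
and define $\Phi_n(W)=PQ^{-1}$ whenever $Q$ is invertible. This agrees with \eqref{eq:nested} if all the inverses there exist. The $n$-th \emph{convergent} is $X_n=\Phi_n(0)$.

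For $z\in\C^+$ we use the Cayley transforms
\[
U_z(W)=(\bar z-W)(z-W)^{-1}=1-2\ii\,(\im z)(z-W)^{-1},\qquad U=U_\ii.
\]
By $1^o$, convergence in measure of random variables is described by the metric
\[
\rho(X,X')=\|U(X)-U(X')\|_2=2\bigl\|(\ii-X)^{-1}-(\ii-X')^{-1}\bigr\|_2.
\]

Let $W$ be self-adjoint. Induction gives $P^*Q=Q^*P$, so $|P\pm\ii Q|^2=P^*P+Q^*Q$. This operator is injective, since the $2\times2$ matrices above are invertible over $\tA$. Hence
\begin{equation}\label{eq:cU}
\cU_n(W)=(P+\ii Q)(P-\ii Q)^{-1}=1+2\ii Q(P-\ii Q)^{-1}
\end{equation}
is always a well defined unitary. If $1$ is not an eigenvalue of $\cU_n(W)$, then $\Phi_n(W)$ is defined and self-adjoint, and $U(\Phi_n(W))=\cU_n(W)$.

\subsection{Dissipative operators}

All estimates will first be proved in a class of bounded operators for which every inverse exists. Let $\cD$ be the set of $W\in\A$ such that $\im W=(W-W^*)/(2\ii)\leq-\ep$ for some $\ep>0$. It contains the scalars from $\C^-$. It is stable under adding self-adjoint elements of $\A$ and under $W\mapsto-W^{-1}$.

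Let $W\in\cD$, $z\in\C^+$ and $R=(z-W)^{-1}$. Since $-\im R=R^*(\im z-\im W)R$, we have
\begin{equation}\label{eq:diss}
\im z\,\|R\|_2^2\leq-\im\varphi(R),\qquad \|U_z(W)\|<1.
\end{equation}
The function $G_W(z)=\varphi(R)$ is analytic and bounded, maps $\C^+$ to $\C^-$, and satisfies $zG_W(z)\to1$ at infinity. So it is the Cauchy transform of a probability measure $\mu_W$ without atoms. We write $F_W=1/G_W$. The number $\zeta=z-F_W(z)$ is determined by $U_z(\zeta)=\varphi(U_z(W))$, and it lies in $\C^-$ by \eqref{eq:diss}. For $W,W'\in\cD$ define
\[
\Delta_z(W,W')=\tfrac14\bigl(1-\langle U_z(W),U_z(W')\rangle\bigr)\neq0.
\]

Let $\iota\mu$ denote the image of an atomless measure $\mu$ under $x\mapsto-1/x$. The identity $U_{-1/z}(-W^{-1})=(z/\bar z)\,U_z(W)$, which also holds for non-zero real scalars, gives $\mu_{-W^{-1}}=\iota\mu_W$ and
\begin{equation}\label{eq:inv}
F_{-W^{-1}}(-1/z)=-\frac1z+\frac1\zeta,\qquad
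\Delta_{-1/z}\bigl(-W^{-1},-W'^{-1}\bigr)=\Delta_z(W,W').
\end{equation}

\subsection{A series law for resolvents}

By \eqref{eq:inv}, inversion does not change $\Delta$. The next lemma gives the effect of adding a free variable.

\begin{lem}\label{lem:ohm}
Let $W,W'\in\cD$ and let $Y=Y^*\in\A$, with distribution $\nu$, be free from the $*$-algebra generated by $W,W'$. Suppose that $z,\omega,\eta\in\C^+$ satisfy
\[
F_W(\omega)=F_{W'}(\omega)=F_\nu(\eta)=\omega+\eta-z=:F.
\]
Then $F_{W+Y}(z)=F_{W'+Y}(z)=F$ and
\begin{equation}\label{eq:ohm}
\frac1{\Delta_z(W+Y,W'+Y)}=\frac1{\Delta_\omega(W,W')}+\frac{|F|^2(\im\omega-\im z)}{\im F\,\im z\,\im\omega}.
\end{equation}
In particular, by \eqref{eq:sub}, $\mu_{W+Y}=\mu_W\boxplus\nu$.
\end{lem}

\begin{proof}
Put $a=\im z$, $b=\im F-\im\omega\geq0$ and $s=\im F-\im\eta\geq0$. Then $\im\omega=a+s$, $\im\eta=a+b$ and $\im F=a+b+s$. The operators
\[
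A=F(\omega-W)^{-1}-1,\qquad A'=F(\omega-W')^{-1}-1,\qquad B=F(\eta-Y)^{-1}-1
\]
are centered. By \eqref{eq:diss} and \eqref{eq:ward},
\[
\|A\|_2^2,\ \|A'\|_2^2\leq u_0:=\frac b{a+s},\qquad \|B\|_2^2=v:=\frac s{a+b},
\]
and
\begin{equation}\label{eq:uv}
1-u_0v=\frac{a\im F}{(a+s)(a+b)}>0.
\end{equation}
We have
\[
F^{-1}(z-W-Y)=(1+A)^{-1}+(1+B)^{-1}-1=(1+A)^{-1}(1-AB)(1+B)^{-1},
\]
so $1-AB$ has a bounded inverse. By freeness $\|(AB)^j\|_2^2\leq(u_0v)^j\to0$. Therefore
\[
F(z-W-Y)^{-1}=(1+B)\sum_{j\geq0}(AB)^j(1+A),
\]
with convergence in $\|\cdot\|_2$. The right-hand side is the sum of all alternating words in $A$ and $B$, the empty word included. The same expansion holds for $W'$ and $A'$.

Non-empty words have trace zero, which proves the first assertion. Words with different patterns are orthogonal, and for equal patterns the inner product factorizes over the letters. With $u=\langle A,A'\rangle$ this gives
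\[
\bigl\langle F(z-W-Y)^{-1},F(z-W'-Y)^{-1}\bigr\rangle=h(u),\qquad h(u):=\frac{(1+u)(1+v)}{1-uv}.
\]
Note that $1+u_0=\im F/(a+s)$ and $h(u_0)=\im F/a$. Expanding the Cayley transforms we obtain
\[
\Delta_\omega(W,W')=\frac{(a+s)^2}{|F|^2}(u_0-u),\qquad
\Delta_z(W+Y,W'+Y)=\frac{a^2}{|F|^2}\bigl(h(u_0)-h(u)\bigr).
\]
Now
\[
h(u_0)-h(u)=\frac{(1+v)^2(u_0-u)}{(1-u_0v)(1-uv)},\qquad \frac{1+v}{1-u_0v}=\frac{a+s}a .
\]
Hence
\[
\frac1{\Delta_z(W+Y,W'+Y)}=\frac{1-uv}{1-u_0v}\cdot\frac1{\Delta_\omega(W,W')}
=\frac1{\Delta_\omega(W,W')}+\frac{|F|^2v}{(a+s)^2(1-u_0v)},
\]
and \eqref{eq:uv} turns this into \eqref{eq:ohm}.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Convergence of free continued fractions}

Let $\ell_\mu(\ep)=\sup_{x\in\R}\mu([x-\ep,x+\ep])$ be the L\'evy concentration function of $\mu$.

\begin{defi}
A family $\cN$ of probability measures on $\R$ is \emph{admissible} if it is tight and there are $\ep_0,q>0$ such that $\ell_\nu(\ep_0)\leq1-q$ for all $\nu\in\cN$.
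\end{defi}

Equivalently, the weak closure of $\cN$ is compact and contains no point mass. Every finite family without point masses is admissible. The following theorem is our main result, and its parts are proved in the subsections below.

\begin{thm}\label{thm:main}
Let $Y_1,Y_2,\ldots$ be free random variables whose distributions belong to an admissible family $\cN$. There are $n_0$ and $C$, depending only on $\cN$, such that the following hold.
\begin{enumerate}[$1^o$]
\item If $n\geq n_0$ and $W$ is a random variable free from $Y_1,\ldots,Y_n$, then $\Phi_n(W)$ is defined.
\item There is a random variable $X$, whose distribution has no atoms, such that for all such $n$ and $W$
\[
\rho(\Phi_n(W),X)\leq\frac C{\sqrt n}.
\]
In particular $X_n\to X$ in measure.
\item If $0\leq Y_k\leq M$ for all $k$ and some constant $M$, then $X$ is positive and bounded with bounded inverse, and $\|X_n-X\|=O(\theta^n)$ for some $\theta<1$.
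\end{enumerate}
Neither the rate in $2^o$ nor the assumption of tightness can be improved in the following sense.
\begin{enumerate}[$1^o$]
\setcounter{enumi}{3}
\item If the $Y_k$ are standard semicircular, then $\rho(X_n,X)\geq c/\sqrt n$ for some $c>0$ and all $n\geq n_0$.
\item There are free positive invertible $Y_k\in\A$, whose distributions $\nu_k$ satisfy $\ell_{\nu_k}(1)=\frac12$, such that $Y_1+\cdots+Y_n\geq\frac{n-1}2-\sqrt n$ for all $n$, but $X_n$ does not converge in distribution.
\end{enumerate}
\end{thm}

We call $X$ the \emph{value} of the continued fraction.

Let $\tau_L(x)=\max\{-L,\min\{x,L\}\}$. Choose $L_0$ with $\nu(|x|>L_0)\leq q/2$ for all $\nu\in\cN$. Adding to $\cN$ the images of its elements under $x\mapsto-x$ and under $\pm\tau_L$, $L\geq L_0$, preserves admissibility, with $q/2$ in place of $q$. From now on $\cN$, $\ep_0$ and $q$ refer to this larger family. In Sections \ref{sec:conc}--\ref{sec:meas}, the letters $c$ and $C$ denote positive constants which depend only on $\cN$ and may change from line to line.

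\subsection{Concentration functions}\label{sec:conc}

We first show that a bounded number of steps removes all concentration of mass, both on $\R$ and near infinity. The next lemma is a quantitative form of the bound on atoms of a free convolution due to Bercovici and Voiculescu \cite{BV98}.

\begin{lem}\label{lem:conc}
Let $\mu,\nu$ be probability measures on $\R$, let $\ep>0$, and put $\delta=\ell_\mu(\ep)+\ell_\nu(\ep)-1$. For $z\in\C^+$ and $F=F_{\mu\boxplus\nu}(z)$ we have
\begin{equation}\label{eq:conc1}
\frac{\im z}{\im F}\leq\delta+\frac{4|F|}\ep.
\end{equation}
Moreover, for $y>0$,
\begin{equation}\label{eq:conc2}
\ell_{\mu\boxplus\nu}(y^2)\leq(1+y^2)\bigl(\delta_++2\sqrt{y/\ep}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Take $\omega,\eta$ from \eqref{eq:sub} and put $t=\im\omega/\im F\leq1$. Split the integral defining $G_\mu(\omega)$ according to whether $|x-\re\omega|\leq\ep$. The Schwarz inequality and \eqref{eq:ward} give
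\[
\frac1{|F|}\leq\Bigl(\frac{\ell_\mu(\ep)}{t|F|^2}\Bigr)^{1/2}+\frac1\ep.
\]
Thus $\sqrt t-\sqrt{\ell_\mu(\ep)}\leq|F|/\ep$, and so $\im\omega/\im F\leq\ell_\mu(\ep)+2|F|/\ep$. Adding the same inequality for $\nu$ and $\eta$, and using $\im\omega+\im\eta=\im F+\im z$, we get \eqref{eq:conc1}.

Now let $z=x+\ii y$ and $h=-y\im G_{\mu\boxplus\nu}(z)=y\im F/|F|^2$. Then $h\leq y/\im F$ and $|F|\leq y/h$. By \eqref{eq:conc1}, $h\leq\delta_++4y/(h\ep)$, whence $h\leq\delta_++2\sqrt{y/\ep}$. Finally $(\mu\boxplus\nu)([x-y^2,x+y^2])\leq(1+y^2)h$.
\end{proof}

Let $\cM_0$ be the set of all atomless probability measures on $\R$, and put
\[
\cM_{j+1}=\{\iota(\mu\boxplus\nu):\ \mu\in\cM_j,\ \nu\in\cN\}.
\]
By \eqref{eq:conc2}, $\mu\boxplus\nu$ is atomless whenever $\mu$ is. So these sets are well defined and $\cM_0\supset\cM_1\supset\cdots$.

\begin{lem}\label{lem:M}
For $m=2\lceil1/q\rceil+1$ the family $\cM_m$ is tight and $\sup_{\mu\in\cM_m}\ell_\mu(\ep)\to0$ as $\ep\to0$. Consequently its weak closure $\overline{\cM}_m$ is compact and consists of atomless measures.
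\end{lem}

\begin{proof}
For a family $\cM$ put
\[
\at(\cM)=\lim_{\ep\to0}\sup_{\mu\in\cM}\ell_\mu(\ep),\qquad
\tl(\cM)=\lim_{L\to\infty}\sup_{\mu\in\cM}\mu(|x|>L).
\]
Letting first $y\to0$ and then $\ep\to0$ in \eqref{eq:conc2}, we get $\at(\cM\boxplus\cN)\leq(\at(\cM)-q)_+$. By \eqref{eq:weyl} and the tightness of $\cN$, we have $\tl(\cM\boxplus\cN)\leq\tl(\cM)$.

Clearly $\tl(\iota\cM)\leq\at(\cM)$. For small $\ep$, an interval of length $2\ep$ either lies in $[-2\ep^{1/3},2\ep^{1/3}]$ or has distance at least $\ep^{1/3}$ from $0$. Its preimage under $x\mapsto-1/x$ is contained in $\{|x|\geq\ep^{-1/3}/2\}$ in the first case, and in an interval of length $2\ep^{1/3}$ in the second. Hence $\at(\iota\cM)\leq\max\{\at(\cM),\tl(\cM)\}$. Altogether,
\[
\tl(\cM_{j+1})\leq(\at(\cM_j)-q)_+,\qquad
\at(\cM_{j+1})\leq\max\{(\at(\cM_j)-q)_+,\tl(\cM_j)\}.
\]
Since the sets $\cM_j$ decrease, this yields $\at(\cM_{j+2})\leq(\at(\cM_j)-q)_+$. So $\at(\cM_{m-1})=0$, and then $\at(\cM_m)=\tl(\cM_m)=0$. The last assertion follows from the Prokhorov and portmanteau theorems.
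\end{proof}

\subsection{Dependence on the last entry}

In this subsection $Y_1,Y_2,\ldots$ are bounded and free, with distributions $\nu_k\in\cN$. It is convenient to change signs and work with the following maps on $\cD$:
\[
S_k(W)=-(Y_k+W)^{-1},\qquad \Psi_k(W)=U\bigl(S_1\circ\cdots\circ S_k(W)\bigr).
\]

\begin{prop}\label{prop:key}
Let $n,n'\geq N\geq4m+4$. If $W\in\cD$ is free from $Y_1,\ldots,Y_n$ and $W'\in\cD$ is free from $Y_1,\ldots,Y_{n'}$, then
\[
\|\Psi_n(W)-\Psi_{n'}(W')\|_2\leq\frac C{\sqrt N}.
\]
\end{prop}

\begin{proof}
We compare both operators with $\Psi_k(-\ii)$ for a suitable $k$. Steps 1--3 concern only $n$ and $W$.

\medskip
\textbf{Step 1.} \emph{Exact formulas.}
Put $W_n=W$, $W_{k-1}=S_k(W_k)$ and $\mu_k=\mu_{W_k}$. By Lemma \ref{lem:ohm}, $\mu_{k-1}=\iota(\mu_k\boxplus\nu_k)$. Hence $\mu_k\in\cM_m$ for $k\leq n-m$.

Let $z_0=\ii$. Given $z_{k-1}$, let $z_k$ and $\eta_k$ be the points $\omega$ and $\eta$ of \eqref{eq:sub} for the measures $\mu_k,\nu_k$ and the point $z=-1/z_{k-1}$. For $0\leq k\leq n$ put
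\[
F_k=F_{\mu_k}(z_k),\qquad \zeta_k=z_k-F_k\in\C^-,\qquad b_k=-\im\zeta_k>0,
\]
and for $1\leq k\leq n$ put
\[
a_k=\im(-1/z_{k-1}),\qquad s_k=\im z_k-a_k=\im F_k-\im\eta_k\geq0,\qquad \kappa_k=\frac{|F_k|^2s_k}{\im F_k}.
\]
Then $\im F_k=a_k+b_k+s_k$. Since $W_k+Y_k=-W_{k-1}^{-1}$, formula \eqref{eq:inv} gives $F_k=-1/z_{k-1}+1/\zeta_{k-1}$. Therefore
\begin{equation}\label{eq:rec}
F_k=\frac{F_{k-1}}{z_{k-1}\zeta_{k-1}},\qquad b_k+s_k=\frac{b_{k-1}}{|\zeta_{k-1}|^2}.
\end{equation}
Define
\[
\sigma_k=\Delta_{z_k}(W_k,\zeta_k)=\tfrac14\bigl(1-|U_{z_k}(\zeta_k)|^2\bigr)=\frac{b_k\im z_k}{|F_k|^2},\qquad
g_k=\tfrac14\bigl(1-\langle\Psi_n(W),\Psi_k(\zeta_k)\rangle\bigr).
\]
The operator $W_k$ and the scalar $\zeta_k$ have the same Cauchy transform at $z_k$. Apply $S_k,\ldots,S_1$ to both of them. By Lemma \ref{lem:ohm} and \eqref{eq:inv}, the Cauchy transforms of the successive images agree at $z_{k-1},\ldots,z_0$, so the lemma applies at every step and gives
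\begin{equation}\label{eq:series}
\frac1{g_k}=\frac1{\sigma_k}+\sum_{j=1}^k\frac{\kappa_j}{a_j(a_j+s_j)}.
\end{equation}
In particular $g_k$ is real and $0<g_k\leq\sigma_k\leq\frac14$. By \eqref{eq:rec}, $\sigma_{k-1}=a_k(b_k+s_k)/|F_k|^2$. Omitting the index $k$ on the right, we find
\[
\frac1{\sigma_k}-\frac1{\sigma_{k-1}}=\frac{|F|^2s(a-b)}{ab(a+s)(b+s)}=\frac\kappa{b(b+s)}-\frac\kappa{a(a+s)}.
\]
Together with \eqref{eq:series} this shows that $g_k$ is non-increasing and
\begin{equation}\label{eq:incr}
\frac1{g_k}-\frac1{g_{k-1}}=\frac{\kappa_k}{b_k(b_k+s_k)}.
\end{equation}

\medskip
\textbf{Step 2.} \emph{Lower bounds for the increments.}
Put
\[
d_k=\frac{\im z_k}{1+|z_k|^2},\qquad e_k=\frac{b_k}{1+|\zeta_k|^2}\leq\frac12.
\]
By Lemma \ref{lem:M} we can fix $\ep\in(0,\ep_0]$, depending only on $\cN$, such that $\ell_\mu(\ep)\leq\min\{q/2,1/4\}$ and $\mu(|x|>1/\ep)\leq1/4$ for all $\mu\in\cM_m$. We claim that
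\begin{equation}\label{eq:three}
|F_k|\geq c,\qquad \kappa_k\geq c,\qquad e_k\geq c\,d_k\qquad(1\leq k\leq n-m).
\end{equation}

First, \eqref{eq:conc1} gives $0\leq-q/2+4|F_k|/\ep$, that is, $|F_k|\geq q\ep/8$.

Second, apply \eqref{eq:ward} to $\nu_k$ and $w=\eta_k$, with $\xi=\eta_k-F_k$. We have $|x-\eta_k|\leq|x-\xi|+|F_k|$, and $|x-\xi|>\ep$ on a set of $\nu_k$-measure at least $q$. Hence
\[
\frac{s_k}{\im\eta_k}\geq\frac{q\ep^2}{(\ep+|F_k|)^2}\geq\frac c{|F_k|^2},\qquad\text{so}\qquad
\kappa_k=\frac{|F_k|^2s_k}{s_k+\im\eta_k}\geq\frac{c|F_k|^2}{c+|F_k|^2}.
\]
The last expression is bounded below by the first claim.

Third, apply \eqref{eq:ward} to $\mu_k$ and $w=z_k$. Since $|x-z_k|^2\leq(1+x^2)(1+|z_k|^2)$, we get
\[
b_k\geq d_k\int\frac{|x-\zeta_k|^2}{1+x^2}\,\dd\mu_k(x).
\]
The set where $|x|\leq1/\ep$ and $|x-\re\zeta_k|>\ep$ has $\mu_k$-measure at least $1/2$. On it $|x-\zeta_k|\geq\max\{\ep,|\zeta_k|-1/\ep\}$, so the integrand is at least $c(1+|\zeta_k|^2)$. This proves \eqref{eq:three}.

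Now let $1\leq k\leq n-m-1$. By \eqref{eq:rec} and \eqref{eq:three}, $|z_k\zeta_k|=|F_k|/|F_{k+1}|\leq C|F_k|$. Thus
\[
(1+|z_k|^2)(1+|\zeta_k|^2)=|F_k|^2+|1+z_k\bar\zeta_k|^2\leq C|F_k|^2.
\]
It follows that
\begin{equation}\label{eq:ge}
g_k\leq\sigma_k\leq Cd_ke_k\leq Ce_k^2
\end{equation}
and
\[
\frac{\im F_k}{|F_k|^2}=\frac{\im z_k+b_k}{|F_k|^2}\leq C(d_k+e_k)\leq Cb_k.
\]
We can now estimate two consecutive increments in \eqref{eq:incr}:
\begin{align*}
\frac{b_k(b_k+s_k)}{\kappa_k}&=b_k\Bigl(\frac{b_k}{\kappa_k}+\frac{\im F_k}{|F_k|^2}\Bigr)\leq Cb_k^2,\\
\frac{b_{k+1}(b_{k+1}+s_{k+1})}{\kappa_{k+1}}&\leq C(b_{k+1}+s_{k+1})^2=\frac{Cb_k^2}{|\zeta_k|^4}.
\end{align*}
Adding the reciprocals and using $1+|\zeta_k|^4\geq\frac12(1+|\zeta_k|^2)^2$, we obtain
\begin{equation}\label{eq:twostep}
\frac1{g_{k+1}}-\frac1{g_{k-1}}\geq\frac c{e_k^2}\qquad(1\leq k\leq n-m-1).
\end{equation}
Since $e_k\leq\frac12$, this gives $g_k\leq C/k$ for $1\leq k\leq n-m$. It also gives
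\begin{equation}\label{eq:tele}
\Bigl(\frac{g_k}{e_k}\Bigr)^2\leq C(g_{k-1}-g_{k+1})\qquad(1\leq k\leq n-m-1).
\end{equation}
Indeed, if $g_{k+1}\geq g_{k-1}/2$, then $g_k^2\leq2g_{k-1}g_{k+1}$ and we multiply \eqref{eq:twostep} by $g_k^2$. Otherwise $g_k\leq g_{k-1}\leq2(g_{k-1}-g_{k+1})$, and \eqref{eq:tele} follows from \eqref{eq:ge}.

\medskip
\textbf{Step 3.} \emph{Passing from $\zeta_k$ to $-\ii$.}
The map $\zeta\mapsto\Psi_k(\zeta)$ is analytic on $\C^-$ and its values are contractions. So
\[
f(\zeta)=1-\re\langle\Psi_n(W),\Psi_k(\zeta)\rangle
\]
is a positive harmonic function on $\C^-$, and $f(\zeta_k)=4g_k$. Harnack's inequality in the half-plane states that $f(-\ii)\leq f(\zeta)(1+|\zeta|^2)/|\im\zeta|$. Hence
\[
\|\Psi_n(W)-\Psi_k(-\ii)\|_2^2\leq2f(-\ii)\leq\frac{8g_k}{e_k}.
\]
Let $I$ be the set of integers $k$ with $N/2<k\leq N-m-1$. Summing \eqref{eq:tele} over $I$ yields
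\begin{equation}\label{eq:sum}
\sum_{k\in I}\|\Psi_n(W)-\Psi_k(-\ii)\|_2^4\leq Cg_{\lfloor N/2\rfloor}\leq\frac CN.
\end{equation}

\medskip
\textbf{Step 4.} \emph{Conclusion.}
The bound \eqref{eq:sum} also holds for $n'$ and $W'$, and $I$ has at least $N/4$ elements. So there is $k\in I$ with
\[
\|\Psi_n(W)-\Psi_k(-\ii)\|_2^4+\|\Psi_{n'}(W')-\Psi_k(-\ii)\|_2^4\leq\frac C{N^2}.
\]
The triangle inequality completes the proof.
\end{proof}

\subsection{Convergence in measure}\label{sec:meas}

\begin{proof}[Proof of Theorem \ref{thm:main} $1^o$ and $2^o$]
Let $n\geq n_0:=4m+4$ and let $W$ be a random variable free from $Y_1,\ldots,Y_n$. For $L\geq L_0$, let $S_k^L$ and $\Psi_k^L$ be the maps of the previous subsection built from the coefficients $(-1)^k\tau_L(Y_k)$. Put
\[
W^L=(-1)^n\tau_L(W)-\ii/L\in\cD,\qquad V^L=S_1^L\circ\cdots\circ S_n^L(W^L).
\]
The signs cancel, and $V^L$ is the fraction \eqref{eq:nested} with coefficients $\tau_L(Y_k)$ and last entry $(-1)^nW^L$. If $P^L,Q^L$ are its numerator and denominator, then
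\[
\Psi_n^L(W^L)=U(V^L)=(P^L+\ii Q^L)(P^L-\ii Q^L)^{-1}.
\]
As $L\to\infty$ we have $P^L\to P$ and $Q^L\to Q$ in measure. So the contractions $\Psi_n^L(W^L)$ converge to the unitary $\cU_n(W)$ of \eqref{eq:cU}, in measure and hence in $\|\cdot\|_2$.

Differentiating $G_{V^L}$ at $\ii$ shows that $\varphi(U(V^L)^j)=\int U(x)^j\,\dd\mu_{V^L}(x)$ for all $j\geq0$, and $\mu_{V^L}\in\cM_m$. By Lemma \ref{lem:M}, the distribution of $\cU_n(W)$ is therefore the image of some $\mu\in\overline{\cM}_m$ under $x\mapsto U(x)$. In particular $1$ is not an eigenvalue of $\cU_n(W)$. Thus $\Phi_n(W)$ is defined and has distribution $\mu$. This proves $1^o$.

Letting $L\to\infty$ in Proposition \ref{prop:key} gives
\begin{equation}\label{eq:cauchy}
\|U(\Phi_n(W))-U(X_{n'})\|_2\leq\frac C{\sqrt n},\qquad n'\geq n\geq n_0.
\end{equation}
For $W=0$ this shows that $U(X_n)$ converges in $\|\cdot\|_2$ to a unitary $\cU$. Since $\overline{\cM}_m$ is compact, the distribution of $\cU$ is again the image of an element of $\overline{\cM}_m$. So $X=\ii(\cU+1)(\cU-1)^{-1}$ is a random variable with atomless distribution, and $U(X)=\cU$. Letting $n'\to\infty$ in \eqref{eq:cauchy} proves $2^o$.
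\end{proof}

\subsection{Convergence in norm}

For positive bounded coefficients one can use the contraction of the positive cone, as was done for matrices by Bougerol \cite{Bou93}. The coefficients may have kernels, and freeness serves to bound their sums from below. We write
\begin{equation}\label{eq:Theta}
\Theta_k(W)=\bigl(Y_k+(Y_{k+1}+W)^{-1}\bigr)^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} $3^o$]
Admissibility gives $\varphi(Y_k)\geq q\ep_0$. By \eqref{eq:voi} there is $r$ such that the sum of any $r$ distinct coefficients is at least $1$.

Let $\cP$ be the set of positive elements of $\A$ with bounded inverse. Each $\Theta_k$ maps $\cP$ to $\cP$. It is increasing, and it is concave by the concavity of the parallel sum \cite{AT75}. For $B\in\cP$ and $0\leq Y\leq M$ we have $B/(1+M\|B\|)\leq(Y+B^{-1})^{-1}\leq B$. Hence
\begin{gather*}
\frac{Y_{k+1}+W}{1+M(M+\|W\|)}\leq\Theta_k(W)\leq M+\|W\|,\\
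Y_k+\frac{W^{-1}}{1+M\|W^{-1}\|}\leq\Theta_k(W)^{-1}\leq M+\|W^{-1}\|.
\end{gather*}
Put $\Gamma_k=\Theta_k\circ\Theta_{k+2}\circ\cdots\circ\Theta_{k+2r-2}$ and $\gamma=(1+M+rM^2)^{-r}$. Iterating these inequalities gives
\begin{align*}
\Gamma_k(W)&\geq\gamma(Y_{k+1}+Y_{k+3}+\cdots+Y_{k+2r-1})\geq\gamma&&\text{if }W\leq1,\\
\Gamma_k(W)^{-1}&\geq\gamma(Y_k+Y_{k+2}+\cdots+Y_{k+2r-2})\geq\gamma&&\text{if }W\geq1.
\end{align*}
By monotonicity, $\gamma\leq\Gamma_k(W)\leq\gamma^{-1}$ for all $W\in\cP$. If $W,W'\in\cP$ and $W'\geq tW$ with $0\leq t<1$, then monotonicity and concavity imply
\[
\Gamma_k(W')\geq t\,\Gamma_k(W)+(1-t)\gamma\geq\bigl(1-(1-t)(1-\gamma^2)\bigr)\Gamma_k(W).
\]
Starting from $t=0$, we get $\Phi_{2rj}(W')\geq(1-(1-\gamma^2)^j)\Phi_{2rj}(W)$ for all $W,W'\in\cP$ and $j\geq1$. By symmetry,
\[
\|\Phi_{2rj}(W)-\Phi_{2rj}(W')\|\leq\gamma^{-1}(1-\gamma^2)^j.
\]
For $\delta>0$ and $n,n'\geq\max\{2rj,n_0\}$, both $\Phi_n(\delta)$ and $\Phi_{n'}(\delta)$ belong to $\Phi_{2rj}(\cP)$. Taking limits in measure, first as $\delta\to0$ and then as $n'\to\infty$, we conclude that $\gamma\leq X\leq\gamma^{-1}$ and $\|X_n-X\|\leq\gamma^{-1}(1-\gamma^2)^j$.
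\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Theorem \ref{thm:main} $4^o$]
Fix $n\geq n_0$. Keep $Y_1,\ldots,Y_n$ and replace the remaining coefficients by new standard semicircular variables, free from everything else. Let $X'$ be the value of the new continued fraction. The pairs $(X,X_n)$ and $(X',X_n)$ have the same joint distribution, so $\rho(X,X')\leq2\rho(X,X_n)$.

Let $S_k$ and $S_k'$ be built from the old and the new coefficients, multiplied by $(-1)^k$. Define $t>0$ by $t^2=(\sqrt5-1)/2$, so that $t^{-2}=1+t^2$, and put
\[
z=\ii t,\qquad \omega=-1/z=\ii/t,\qquad \eta=2\ii t,\qquad F=\omega+\eta-z=\ii(t+1/t).
\]
The standard semicircle distribution $\nu$ satisfies $F_\nu(\eta)=\ii(t+\sqrt{1+t^2})=F$. For $0\leq k\leq N$, where $N>n$, let $W_k=S_{k+1}\circ\cdots\circ S_N(-\ii t)$, and define $W_k'$ in the same way. We have $F_{W_N}(\omega)=F$. By Lemma \ref{lem:ohm} and \eqref{eq:inv}, it follows by downward induction that $F_{W_k}(\omega)=F_{W_k'}(\omega)=F$ for all $k$.

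The operators $W_n$ and $W_n'$ are free, so
\[
\Delta_\omega(W_n,W_n')=\tfrac14\bigl(1-|U_\omega(-\ii t)|^2\bigr)=\frac1{|F|^2}=\frac1{2+\sqrt5}.
\]
The last term in \eqref{eq:ohm} equals $t^{-2}-t^2=1$. Applying the $n$ common maps $S_n,\ldots,S_1$ we obtain
\begin{equation}\label{eq:exact}
\Delta_\omega(W_0,W_0')=\frac1{n+2+\sqrt5}.
\end{equation}
By Proposition \ref{prop:key} and the approximation in Section \ref{sec:meas}, $\|U(W_0)-U(X_N)\|_2\leq C/\sqrt N$. Hence $U(W_0)\to U(X)$ and likewise $U(W_0')\to U(X')$ as $N\to\infty$. If each of $B,B'$ is self-adjoint or belongs to $\cD$, then
\[
(\omega-B)^{-1}-(\omega-B')^{-1}=\frac{\ii-B}{\omega-B}\,\bigl((\ii-B)^{-1}-(\ii-B')^{-1}\bigr)\,\frac{\ii-B'}{\omega-B'},
\]
and the outer factors have norm at most $2$. So $\|U_\omega(B)-U_\omega(B')\|_2\leq(4/t)\|U(B)-U(B')\|_2$. We may therefore let $N\to\infty$ in \eqref{eq:exact}, which gives
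\[
\frac8{n+2+\sqrt5}=\|U_\omega(X)-U_\omega(X')\|_2^2\leq\frac{16}{t^2}\,\rho(X,X')^2\leq\frac{64}{t^2}\,\rho(X,X_n)^2.\qedhere
\]
\end{proof}

\subsection{Divergence without tightness}

\begin{proof}[Proof of Theorem \ref{thm:main} $5^o$]
Let $p_1,p_2,\ldots$ be free projections of trace $\frac12$. Put $L_k=4^{(k+1)^2}$ for $k\geq0$ and
\[
Y_k=L_kp_k+L_k^{-1}(1-p_k),\qquad k\geq1.
\]
Then $\ell_{\nu_k}(1)=\frac12$. The lower bound for $Y_1+\cdots+Y_n$ follows from $Y_k\geq p_k$ and \eqref{eq:voi}. We claim that for every $W\geq0$ in $\A$ the map \eqref{eq:Theta} satisfies
\begin{equation}\label{eq:claim}
T(\Theta_k(W),1/L_{k-1})\leq T(W,1/L_{k+1})+2^{-2k-1}.
\end{equation}

Let $W'=\min\{W,1/L_{k+1}\}$. The support projection of $W-W'$ has trace $T(W,1/L_{k+1})$. By the resolvent identity, so does that of $\Theta_k(W)-\Theta_k(W')$. Moreover
\[
\Theta_k(W')^{-1}\geq L_kp_k+\tfrac12L_{k+1}(1-p_{k+1})\geq L_k(p_k+1-p_{k+1}).
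\]
The operator $p_k+1-p_{k+1}$ has the arcsine distribution on $[0,2]$, which gives $[0,\delta]$ mass at most $\sqrt\delta$. Hence
\[
T(\Theta_k(W'),1/L_{k-1})\leq\sqrt{L_{k-1}/L_k}=2^{-2k-1},
\]
and \eqref{eq:claim} follows from \eqref{eq:weyl}.

We have
\[
X_{2n}=\Theta_1\circ\Theta_3\circ\cdots\circ\Theta_{2n-1}(0),\qquad
X_{2n+1}^{-1}=Y_1+\Theta_2\circ\Theta_4\circ\cdots\circ\Theta_{2n}(0).
\]
Since $\sum_{k\geq1}2^{-2k-1}=\frac16$, iterating \eqref{eq:claim} and using \eqref{eq:weyl} gives
\[
T(X_{2n},1/L_0)\leq\tfrac16,\qquad T(X_{2n+1}^{-1},2/L_1)\leq\tfrac12+\tfrac16.
\]
So the even convergents give $(\frac14,\infty)$ mass at most $\frac16$, while the odd ones give $[128,\infty)$ mass at least $\frac13$. Their distributions cannot have a common limit.
\end{proof}

With independent instead of free coefficients having the same distributions, this continued fraction converges almost surely by the Seidel--Stern theorem.

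%%%%%%%%%%%%%%%%%%%
\section{Characterization of the free GIG distribution}

\subsection{Fixed point equations}

In the equations below, the existence of the inverses in $\tA$ is part of the requirement. Whether an equation holds depends only on the distributions of the free variables in it, so the $C^*$-algebraic setting of \cite{HS19} is included. Uniqueness follows from convergence by the argument of \cite{LS83}.

\begin{thm}\label{thm:fix}
Let $p\geq1$ and let $Y_1,\ldots,Y_p$ be free random variables, none of which is constant. There is exactly one probability measure $\mu$ on $\R$ such that a random variable $X$ with distribution $\mu$, free from $Y_1,\ldots,Y_p$, satisfies
\begin{equation}\label{eq:p}
X\stackrel{d}{=}\bigl(Y_1+(Y_2+\cdots+(Y_p+X)^{-1}\cdots)^{-1}\bigr)^{-1}.
\end{equation}
It has no atoms, and it is the distribution of the value of the continued fraction whose coefficients are free and repeat the distributions of $Y_1,\ldots,Y_p$ periodically.
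\end{thm}

\begin{proof}
Extend $Y_1,\ldots,Y_p$ to a free sequence with $Y_{k+p}\stackrel{d}{=}Y_k$. The distributions form a finite, hence admissible, family. Let $X^{(k)}$ be the value of the continued fraction with coefficients $Y_{k+1},Y_{k+2},\ldots$, and let $X^{(k)}_n$ be its convergents. By the definition of the convergents, $X^{(k-1)}_{n+1}(Y_k+X^{(k)}_n)=1$ for large $n$. Passing to the limit in measure gives $X^{(k-1)}=(Y_k+X^{(k)})^{-1}$. Now $X^{(p)}$ is free from $Y_1,\ldots,Y_p$ and has the same distribution as $X^{(0)}$. So this distribution solves \eqref{eq:p}.

Conversely, let $\mu$ be a solution, and let $W$ have distribution $\mu$ and be free from the whole sequence. Applying \eqref{eq:p} $j$ times shows that $\Phi_{jp}(W)$ has distribution $\mu$. By Theorem \ref{thm:main} $2^o$, $\Phi_{jp}(W)\to X^{(0)}$ in measure. Hence $X^{(0)}$ has distribution $\mu$.
\end{proof}

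\subsection{The free Letac--Seshadri theorem}

We follow the notation of \cite{HS19}. For $\alpha,\beta>0$ and $\lambda\in\R$, the fGIG distribution $\mu(\alpha,\beta,\lambda)$ has density
\[
\frac1{2\pi}\sqrt{(x-a)(b-x)}\,\Bigl(\frac\alpha x+\frac\beta{\sqrt{ab}\,x^2}\Bigr),\qquad a\leq x\leq b,
\]
where $0<a<b$ solve
\[
1-\lambda+\alpha\sqrt{ab}-\beta\frac{a+b}{2ab}=0,\qquad 1+\lambda+\frac\beta{\sqrt{ab}}-\alpha\frac{a+b}2=0.
\]
For $\gamma,\lambda>0$, the free Poisson distribution $\nu(\gamma,\lambda)$ has $R$-transform $\gamma\lambda/(1-\gamma z)$. It is supported on a compact subset of $[0,\infty)$ and is not a point mass. We need two facts from \cite[Remarks 2.1 and 2.2]{Szp17}, see also \cite[Section 2.4]{HS19}:
\begin{enumerate}[(a)]
\item $\mu(\alpha,\beta,-\lambda)\boxplus\nu(1/\alpha,\lambda)=\mu(\alpha,\beta,\lambda)$ for $\lambda>0$;
\item if $X$ has distribution $\mu(\alpha,\beta,\lambda)$, then $X^{-1}$ has distribution $\mu(\beta,\alpha,-\lambda)$.
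\end{enumerate}

\begin{thm}\label{thm:LS}
Let $\alpha,\beta,\lambda>0$. Let $Y_1,Y_2,\ldots$ be free, with distribution $\nu(1/\beta,\lambda)$ for odd indices and $\nu(1/\alpha,\lambda)$ for even indices.
\begin{enumerate}[$1^o$]
\item A random variable $X$ free from $Y_1,Y_2$, not assumed to be positive or bounded, satisfies
\[
X\stackrel{d}{=}\bigl(Y_1+(Y_2+X)^{-1}\bigr)^{-1}
\]
if and only if its distribution is $\mu(\alpha,\beta,-\lambda)$.
\item If $\alpha=\beta$, the same holds for the equation $X\stackrel{d}{=}(Y_1+X)^{-1}$.
\item The continued fraction $(Y_1+(Y_2+\cdots)^{-1})^{-1}$ converges exponentially fast in operator norm, and its value has distribution $\mu(\alpha,\beta,-\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
As noted in \cite{HS19}, if $X$ has distribution $\mu(\alpha,\beta,-\lambda)$, then by (a) and (b) the variable $(Y_2+X)^{-1}$ has distribution $\mu(\beta,\alpha,-\lambda)$. Applying (a) and (b) again, $(Y_1+(Y_2+X)^{-1})^{-1}$ has distribution $\mu(\alpha,\beta,-\lambda)$. So this measure solves the equations in $1^o$ and $2^o$. By Theorem \ref{thm:fix} it is their only solution, and it is the distribution of the value of the continued fraction. Norm convergence follows from Theorem \ref{thm:main} $3^o$.
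\end{proof}

Part $2^o$ for bounded positive $X$ is \cite[Theorem 4.1]{HS19}, and part $3^o$ answers the question raised in \cite[Section 2.4]{HS19}. In view of (b), part $1^o$ characterizes every fGIG distribution with non-zero third parameter.

\subsection{Remarks on the assumptions}

\begin{rem}
For $p=1$ the assumption of Theorem \ref{thm:fix} is necessary. If $Y_1=y$ is constant, then $x(y+x)=1$ has two real roots, and the point mass at either of them solves \eqref{eq:p}. Thus \eqref{eq:one} has a unique solution if and only if $Y$ is not constant.
\end{rem}

\begin{rem}
For $p=2$ it suffices that one coefficient is not constant and the other is not zero. Suppose that $Y_1$ is not constant and $Y_2=y\neq0$. The substitution $V=y(y+X)^{-1}-1$ turns \eqref{eq:two} into $V\stackrel{d}{=}-(Y+V)^{-1}$, where $Y=yY_1+2$. Applying this equation twice gives \eqref{eq:two} with coefficients distributed as $-Y$ and $Y$. The latter has a unique solution $\mu$, which is atomless. If $\nu$ is the distribution of $Y$, then $\iota(\mu\boxplus\nu)$ is also a solution, so it equals $\mu$. Hence the equation for $V$ has exactly one solution. The case of constant $Y_1$ reduces to this one by passing to $(Y_2+X)^{-1}$. If $Y_2=0$, then \eqref{eq:two} becomes $X^{-1}\stackrel{d}{=}Y_1+X^{-1}$, which forces $Y_1=0$.
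\end{rem}

\begin{rem}
For sequences which are not identically distributed, admissibility is sufficient but not necessary for convergence, as the constant coefficients $Y_k=1$ show. We do not have a necessary and sufficient condition for arbitrary free sequences. By Theorem \ref{thm:main} $5^o$, even for positive coefficients the divergence of $\sum_kY_k$ is not such a condition.
\end{rem}

%%%%%%%%%%%%%%%%%%%
\end{document}
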